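\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{{\mathbb R}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of Scattering for Bounded Radial Solutions to an Energy Subcritical Wave Equation on $\Rm^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study radial solutions of
\[
 \partial_t^2 u - \Delta u = \phi(x)|u|^{p-1}u, \qquad x\in\Rm^3,\quad 3<p<5,
\]
where $\phi$ is radial, continuous, bounded by $1$ and convergent at infinity. R.~Shen proved that a solution which stays bounded in the critical space $\dot H^{s_p}\times\dot H^{s_p-1}$ scatters, provided that the equation has no nonzero radial stationary solution in $C^2\cap\dot H^{s_p}$. We give a short proof. Apart from the local theory it uses only Hardy's inequality, the explicit formula for radial waves, weak compactness and a Gronwall argument. The proof also shows that a bounded radial solution is global whatever $\phi$ is, and that if it does not scatter, then it converges weakly to a nonzero stationary solution along a sequence of times.
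\end{abstract}

\section{Introduction}

\paragraph{Pure Power-type Nonlinearity} The scaling of the equation $\partial_t^2u-\Delta u=\pm|u|^{p-1}u$ on $\Rm^3$ preserves the norm of
\[
 H=\dot H^{s_p}(\Rm^3)\times\dot H^{s_p-1}(\Rm^3),\qquad s_p=\frac32-\frac2{p-1}.
\]
When $p\neq5$ the energy does not control this norm, and one asks whether an a priori bound on it forces scattering. For radial solutions the answer is yes. This is due to Kenig--Merle \cite{km} and Duyckaerts--Kenig--Merle \cite{dkm2} for $p>5$, to Shen \cite{shen13} for $3<p<5$, and to Dodson--Lawrie \cite{dl} for $p=3$. Duyckaerts--Roy \cite{dr} and Duyckaerts--Yang \cite{dy} obtained versions in which a critical norm is bounded only along a sequence of times. All these works rest on a profile decomposition.

\paragraph{Topic of this work} Fix $3<p<5$ and a radial continuous function $\phi:\Rm^3\to[-1,1]$ that has a limit $\phi(\infty)$ at infinity. We consider real-valued solutions of
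\[
 \left\{\begin{array}{l}
  \partial_t^2 u - \Delta u = \phi(x) |u|^{p-1} u,\\
  (u,\partial_t u)|_{t=0} = (u_0,u_1)\in H.
 \end{array}\right. \qquad (CP1)
\]
A solution \emph{scatters} in the positive time direction if it exists for all $t>0$ and there is a free wave $v$ with data in $H$ such that $\|(u-v,\partial_tu-\partial_tv)(t)\|_H\to0$ as $t\to+\infty$. Following \cite{shen15}, we call a nonzero radial solution $W\in C^2(\Rm^3)\cap\dot H^{s_p}(\Rm^3)$ of $-\Delta W=\phi|W|^{p-1}W$ a \emph{ground state}; no sign condition is imposed. Our purpose is to give a simple proof of the main theorem of \cite{shen15}.

\begin{theorem}[Shen]\label{thm:shen}
Assume that there is no ground state. If a radial solution $u$ of (CP1) with maximal lifespan $(-T_-,T_+)$ satisfies
\begin{equation}\label{bound}
 M:=\sup_{0\le t<T_+}\|(u(t),\partial_tu(t))\|_H<\infty,
\end{equation}
then $T_+=+\infty$ and $u$ scatters in the positive time direction.
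\end{theorem}

With no extra effort the argument gives the following statement, which contains Theorem \ref{thm:shen}.

\begin{theorem}\label{thm:main}
Let $u$ be a radial solution of (CP1) satisfying \eqref{bound}. Then $T_+=+\infty$. Moreover, either $u$ scatters in the positive time direction, or there are times $t_n\to+\infty$ and a ground state $W$ such that $u(\cdot,t_n)\rightharpoonup W$ weakly in $\dot H^{s_p}(\Rm^3)$.
\end{theorem}

\begin{remark}
The proof in \cite{shen15} builds a minimal counterexample from a profile decomposition and perturbation theory, and takes the constant coefficient theorem of \cite{shen13} as an input. It then establishes extra regularity and sharp spatial decay, constructs a family of possibly singular elliptic solutions, and applies the channel of energy method. We need none of these steps. In particular the theorem of \cite{shen13} is reproved here, since Proposition \ref{prop:ground}(a) excludes a second alternative when $\phi$ is constant.
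\end{remark}

\subsection{Main Idea}

Put $w=ru$ and $\alpha=s_p-1/2$. The bound \eqref{bound} gives $|w|\lesssim r^\alpha$, so the source term of the one-dimensional equation for $w$ is $O(r^{\alpha-2})$. With this bound the Duhamel integral converges absolutely at every point, even over an infinite time interval. We can therefore argue pointwise.

\subsubsection{Compactness}
We continue $w$ by free waves before time $0$ and after time $T_+$. If $u$ does not scatter, then $r^{-\alpha}|w|$ stays away from zero along a sequence of points that leaves every compact subset of $\{r>0\}$. We rescale around these points and take a weak-$*$ limit of the source terms. A fixed free wave disappears under such rescalings. The limit is thus a nonzero solution, defined for all times, with neither incoming nor outgoing radiation. Finite time blow-up needs no separate treatment.

\subsubsection{Rigidity}
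We compare the limit with its own time translates. Because there is no radiation, the difference decays in $r$ and solves a homogeneous Volterra equation over exterior cones. By a Gronwall argument it vanishes, so the limit is stationary. If the scales tend to $0$ or $\infty$, the limiting coefficient is constant, and a monotonicity formula for the resulting ODE gives a contradiction. Otherwise we have found a ground state.

\paragraph{Sources of the ideas} Weighted pointwise estimates for the three-dimensional Duhamel integral go back to John \cite{john}. Integration along characteristics was applied to solutions with precompact trajectory in \cite{km,shen13}. Defining the radiation as a weak limit and using the Duhamel formulas from both $t=\pm\infty$ are ideas of Tao \cite{tao}; see also \cite{ktv}. Reduction to a Liouville theorem by a limiting procedure is classical \cite{gs,mm}. The principle that radial solutions without radiation are stationary is due to Duyckaerts--Kenig--Merle \cite{dkm1}; see \cite{cdkm,shen20} for developments, and \cite{dy2} for stationary weak limits outside an obstacle. Those works use exterior energy estimates. The interpolation argument of Lemma \ref{lem:criterion} is standard (compare \cite[Remark 5.2]{shen19}), as are the ODE arguments of Section \ref{sec:ground}. Our contribution is the pointwise limiting procedure of Section \ref{sec:compact} and the proof of rigidity in Section \ref{sec:rigid}, which together replace the concentration-compactness and channel of energy arguments.

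\subsection{Structure of this paper}
Section \ref{sec:prelim} collects the linear facts. Section \ref{sec:compact} constructs the limit, Section \ref{sec:rigid} shows that it is stationary, and Section \ref{sec:ground} identifies it. Section \ref{sec:final} proves Theorem \ref{thm:main}.

\section{Preliminary Results}\label{sec:prelim}

\subsection{Notations}
We write $r=|x|$, identify radial functions with functions of $r$, and set
\[
 F(u)=|u|^{p-1}u,\qquad \alpha=s_p-\tfrac12\in(0,\tfrac12),\qquad \Pi=\{(r,t):r>0,\ t\in\Rm\}.
\]
For a function $w$ on $\Pi$ we put
\[
 [w](r,t)=r^{-\alpha}|w(r,t)|.
\]
Since $(p-1)(1-\alpha)=2$, we have
\begin{equation}\label{size}
 r^{1-p}|w|^{p-1}=r^{-2}[w]^{p-1},\qquad r^{1-p}|F(w)|=r^{\alpha-2}[w]^p .
\end{equation}
The space $H$ carries its Hilbert norm, which the free wave group $\mathbf S_L(t)$ preserves.

\subsection{Local Theory}
For a time interval $I$ let
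\[
 Y(I)=L^{\frac{2p}{1+s_p}}L^{\frac{2p}{2-s_p}}(I\times\Rm^3),\qquad Z(I)=L^{\frac{2}{1+s_p}}L^{\frac{2}{2-s_p}}(I\times\Rm^3),
\]
so that $\|\phi F(u)\|_{Z(I)}\le\|u\|_{Y(I)}^p$. We call a pair of finite positive exponents $(q,k)$ \emph{admissible} if $1/q+1/k<1/2$ and $1/q+3/k=1-\alpha$. The exponents of $Y$ are admissible, because $3/(2p)<1/2$. We quote two inequalities.
\begin{itemize}
\item \emph{Strichartz estimates} \cite[Proposition 3.1]{gv}. If $(q,k)$ is admissible, $t_0\in I$ and $\partial_t^2v-\Delta v=G$ on $I$, then, with $C$ independent of $I$,
\begin{equation}\label{strichartz}
 \sup_{t\in I}\|(v,\partial_tv)(t)\|_H+\|v\|_{L^qL^k(I\times\Rm^3)}\le C\left(\|(v,\partial_tv)(t_0)\|_H+\|G\|_{Z(I)}\right).
\end{equation}
\item \emph{Hardy's inequality} \cite{herbst}. For $\varphi\in\dot H^{s_p}(\Rm^3)$,
\begin{equation}\label{hardy}
 \int_{\Rm^3}|x|^{-2s_p}|\varphi|^2\,dx\le C\|\varphi\|_{\dot H^{s_p}}^2 .
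\end{equation}
\end{itemize}
As in \cite{shen15}, a solution of (CP1) on $I$ is a function with $(u,\partial_tu)\in C(I;H)$ that lies in $Y(J)$ for all compact $J\subset I$ and satisfies Duhamel's formula. Local existence and uniqueness follow from \eqref{strichartz} by the usual contraction argument; see \cite{ls}.

\begin{lemma}\label{lem:Y}
If $\|u\|_{Y([0,T_+))}<\infty$, then $T_+=+\infty$ and $u$ scatters in the positive time direction.
\end{lemma}
\begin{proof}
By \eqref{strichartz}, the increment of $\mathbf S_L(-t)(u,\partial_tu)(t)$ over $[t_1,t_2]$ has norm at most $C\|u\|_{Y([t_1,t_2])}^p$. Hence this function converges in $H$ as $t\to T_+$. If $T_+$ were finite, local existence at time $T_+$ would extend $u$. So $T_+=+\infty$, and the convergence is scattering.
\end{proof}

\subsection{Properties of Radial Waves}
Let $\LL_M$ be the set of functions $\ell=rv$ on $\Pi$, where $v$ is a radial free wave whose data have norm at most $M$ in $H$. It is invariant under the rescalings
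\begin{equation}\label{rescale}
 \ell(r,t)\longmapsto\lambda^{-\alpha}\ell(\lambda r,t_0+\lambda t),\qquad \lambda>0,\ t_0\in\Rm .
\end{equation}

\begin{lemma}\label{lem:free}
\begin{itemize}
\item[(a)] Every $\ell\in\LL_M$ is continuous and satisfies $[\ell]\le CM$.
\item[(b)] If $\ell\in\LL_M$, then $[\ell](r,t)\to0$ as $|\log r|+|t|\to\infty$.
\item[(c)] Every sequence in $\LL_M$ has a subsequence converging pointwise to an element of $\LL_M$.
\end{itemize}
\end{lemma}
\begin{proof}
For radial $\varphi$, Fourier inversion reads $r\varphi(r)=c\int_0^\infty\sin(r\nu)\hat\varphi(\nu)\,\nu\,d\nu$. By the Cauchy--Schwarz inequality,
\[
 |r\varphi(r)|\le C\|\varphi\|_{\dot H^{s_p}}\Big(\int_0^\infty\frac{\sin^2(r\nu)}{\nu^{2s_p}}\,d\nu\Big)^{1/2}=C'r^\alpha\|\varphi\|_{\dot H^{s_p}} .
\]
This gives the bound in (a). By this bound and density, it suffices to check continuity and (b) for smooth data supported in a ball $\{r\le R\}$. For such data $v$ is smooth, $v$ and $rv$ are bounded, and $v=0$ when $||t|-r|>R$. Thus $[\ell]\le C\min(r^{1-\alpha},r^{-\alpha})\mathbf 1_{\{||t|-r|\le R\}}$, which proves (b). Finally, $\ell(r,t)$ is a bounded linear functional of the radial data, so (c) follows from weak compactness in $H$.
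\end{proof}

Next we write down the radial Duhamel integral. Let $\mathcal F$ be the space of functions $f$ on $\Pi$ with $\|f\|_{\mathcal F}=\|r^{2-\alpha}f\|_{L^\infty(\Pi)}<\infty$. For $f\in\mathcal F$ and $a,b\in[-\infty,+\infty]$ define
\[
 \D_a^bf(r,t)=\frac12\int_0^\infty\!\!\int_a^b\sgn(t-\tau)\,\mathbf 1_{\{|r-\rho|<|t-\tau|<r+\rho\}}\,f(\rho,\tau)\,d\tau\,d\rho,
\]
and put $\D_af(r,t)=\D_a^tf(r,t)$. Thus $\D_af(r,t)$ is half the integral of $f$ over the set where $|r-\rho|<|t-\tau|<r+\rho$ and $\tau$ lies between $a$ and $t$.

For fixed $\rho$, the condition $|r-\rho|<|t-\tau|<r+\rho$ describes two intervals of length $2\min(r,\rho)$, one on each side of $t$. Moreover
\[
 \int_0^\infty\min(r,\rho)\rho^{\alpha-2}\,d\rho=C_\alpha r^\alpha,\qquad C_\alpha=\frac1{\alpha(1-\alpha)} .
\]
Hence all these integrals converge absolutely, and we have three consequences.
\begin{itemize}
\item[(D1)] $[\D_af]\le C_\alpha\|f\|_{\mathcal F}$.
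\item[(D2)] $\D_a^bf(r,t)$ is continuous in $(a,b,r,t)\in[-\infty,+\infty]^2\times\Pi$, by dominated convergence in the outer integral.
\item[(D3)] If $r^{2-\alpha}f_n\to r^{2-\alpha}f$ weakly-$*$ in $L^\infty(\Pi)$, then $\D_af_n\to\D_af$ at every point.
\end{itemize}

\section{Compactness Procedure}\label{sec:compact}

\subsection{Setup}\label{sec:setup}
Let $u$ be a radial solution satisfying \eqref{bound}. For $0\le\sigma<T_+$ let $\ell_\sigma\in\LL_M$ be $r$ times the free wave that has the same data as $u$ at time $\sigma$. Put
\[
 f=\phi\, r^{1-p}F(ru)\quad\hbox{if } 0\le t<T_+,\qquad f=0\quad\hbox{otherwise.}
\]
Since $ru(r,t)=\ell_t(r,t)$, Lemma \ref{lem:free}(a) and \eqref{size} show that $f\in\mathcal F$. For radial $G$, Kirchhoff's formula takes the form
\[
 r\,\frac{\sin(s\sqrt{-\Delta})}{\sqrt{-\Delta}}G\,(r)=\frac{\sgn s}2\int_{\{|r-\rho|<|s|<r+\rho\}}\rho\,G(\rho)\,d\rho .
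\]
Apply $\mathbf S_L(t-\sigma)$ to Duhamel's formula for $(u,\partial_tu)(\sigma)$ and take the first component. We obtain
\begin{equation}\label{ell}
 \ell_\sigma=\ell_0+\D_0^\sigma f\quad\hbox{on }\Pi .
\end{equation}
(This holds at first for every $t$ and almost every $r$, and then everywhere by continuity.)

The right side of \eqref{ell} makes sense for all $\sigma\in[-\infty,+\infty]$, and we take it as the definition of $\ell_\sigma$ for these $\sigma$. Then $\ell_\sigma$ equals $\ell_-:=\ell_0$ for $\sigma\le0$, and equals $\ell_+:=\ell_{T_+}$ for $\sigma\ge T_+$. By (D2), $\ell_+$ is the pointwise limit of $\ell_\sigma$ as $\sigma\uparrow T_+$. Lemma \ref{lem:free}(c) now shows that $\ell_\sigma\in\LL_M$ for every $\sigma$. Define
\[
 w(r,t)=\ell_t(r,t),\qquad (r,t)\in\Pi .
\]
Thus $w=\ell_-$ for $t<0$, $w=ru$ for $0\le t<T_+$, and $w=\ell_+$ for $t\ge T_+$. It follows that $[w]\le CM$ and
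\begin{align}
 &w=\ell_\sigma+\D_\sigma f\qquad\hbox{for every }\sigma\in[-\infty,+\infty],\label{duhamel}\\
 &\left|f-\phi\,r^{1-p}F(w)\right|\le r^{\alpha-2}\left([\ell_-]^p+[\ell_+]^p\right).\label{source}
\end{align}

\subsection{Extraction of a Non-radiative Wave}

\begin{definition}
Let $\psi:[0,\infty)\to[-1,1]$ be continuous. A continuous function $U$ on $\Pi$ is a \emph{non-radiative wave} with coefficient $\psi$ if $[U]$ is bounded and, for some $\ell\in\bigcup_M\LL_M$,
\begin{equation}\label{nonrad}
 U=\D_{-\infty}g=\D_{+\infty}g=\ell+\D_0g,\qquad\hbox{where } g=\psi(r)\,r^{1-p}F(U).
\end{equation}
\end{definition}

\begin{proposition}\label{prop:limit}
Suppose that $|\log r_n|+|t_n|\to\infty$ and $r_n\to\lambda\in[0,\infty]$. Then a subsequence of
\[
 w_n(r,t)=r_n^{-\alpha}w(r_nr,t_n+r_nt)
\]
converges pointwise on $\Pi$ to a non-radiative wave with coefficient $\psi(r)=\phi(\lambda r)$. For $\lambda=0$ and $\lambda=\infty$ this means the constants $\phi(0)$ and $\phi(\infty)$.
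\end{proposition}
\begin{proof}
Let $f_n(r,t)=r_n^{2-\alpha}f(r_nr,t_n+r_nt)$. Let $\ell^n_-,\ell^n_+,\ell^n\in\LL_M$ be the images of $\ell_-,\ell_+,\ell_{t_n}$ under \eqref{rescale} with parameters $(r_n,t_n)$. Rescaling \eqref{duhamel} with $\sigma=-\infty,+\infty,t_n$ gives
\begin{equation}\label{three}
 w_n=\ell^n_-+\D_{-\infty}f_n=\ell^n_++\D_{+\infty}f_n=\ell^n+\D_0f_n .
\end{equation}
For fixed $(r,t)\in\Pi$ we have $|\log(r_nr)|+|t_n+r_nt|\to\infty$. So $\ell^n_\pm\to0$ pointwise, by Lemma \ref{lem:free}(b). Since $\|f_n\|_{\mathcal F}=\|f\|_{\mathcal F}$, we may pass to a subsequence along which $r^{2-\alpha}f_n\to r^{2-\alpha}g$ weakly-$*$ for some $g\in\mathcal F$. By Lemma \ref{lem:free}(c) we may also assume that $\ell^n\to\ell\in\LL_M$ pointwise.

By (D3) and \eqref{three}, $w_n$ converges pointwise to a function $U$ with
\[
 U=\D_{-\infty}g=\D_{+\infty}g=\ell+\D_0g .
\]
By (D1) and (D2), $[U]$ is bounded and $U$ is continuous. It remains to identify $g$. Rescaling \eqref{source} gives
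\[
 \left|f_n-\phi(r_nr)\,r^{1-p}F(w_n)\right|\le r^{\alpha-2}\left([\ell^n_-]^p+[\ell^n_+]^p\right),
\]
so $f_n\to\psi\,r^{1-p}F(U)$ pointwise. By dominated convergence this limit equals $g$ almost everywhere.
\end{proof}

\section{A Non-radiative Wave must be Stationary}\label{sec:rigid}

In this section $U$, $g$ and $\ell$ are as in \eqref{nonrad}, and constants may depend on $U$. For $R>0$ let $\Gamma_R=\{(r,t):r\ge R+|t|\}$.

\begin{lemma}\label{lem:char}
For $h>0$ we have
\begin{equation}\label{char}
 U(r+h,t\pm h)-U(r,t)=\int_0^h\!\!\int_0^\infty g\big(r+a+b,\,t\pm(a-b)\big)\,db\,da .
\end{equation}
Consequently
\begin{equation}\label{lip}
 |U(r,t)-U(r,t')|\le C|t-t'|\,r^{\alpha-1}.
\end{equation}
\end{lemma}
\begin{proof}
In the coordinates $\xi=\tau+\rho$, $\eta=\tau-\rho$, the identity $U=\D_{-\infty}g$ reads
\[
 U(r,t)=\frac14\int_{t-r}^{t+r}\!\!\int_{-\infty}^{t-r}g\,d\eta\,d\xi .
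\]
Replacing $(r,t)$ by $(r+h,t+h)$ changes only the limit $t+r$, which becomes $t+r+2h$. The substitution $\xi=t+r+2a$, $\eta=t-r-2b$ gives \eqref{char} with the plus sign. The minus sign follows from $U=\D_{+\infty}g$ by reversing time.

Since $|g|\le Cr^{\alpha-2}$, the right side of \eqref{char} is at most $Chr^{\alpha-1}$ in absolute value. Comparing both $U(r,t)$ and $U(r,t+2h)$ with $U(r+h,t+h)$ gives \eqref{lip}.
\end{proof}

\begin{lemma}\label{lem:small}
We have $\sup_{\Gamma_R}[U]\to0$ as $R\to\infty$.
\end{lemma}
\begin{proof}
Let $\eps>0$ be so small that $C_\alpha(2\eps)^p<\eps$. By Lemma \ref{lem:free}(b) there is $R$ such that $[\ell]\le\eps$ on $\Gamma_R$. Put
\[
 \mu(T)=\sup\{[U](r,t):(r,t)\in\Gamma_R,\ |t|\le T\}.
\]
By \eqref{lip}, $[U]$ is Lipschitz in $t$ on $\Gamma_R$ with constant $C/R$, so $\mu$ is continuous. If $(r,t)\in\Gamma_R$, then on the domain of integration of $\D_0g(r,t)$ we have $|\tau|\le|t|$ and $\rho>r-|t-\tau|\ge R+|\tau|$. Hence $U=\ell+\D_0g$, \eqref{size} and (D1) give
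\[
 \mu(0)\le\eps,\qquad\mu(T)\le\eps+C_\alpha\,\mu(T)^p .
\]
Thus $\mu$ never takes the value $2\eps$, and so $\mu(T)<2\eps$ for all $T$.
\end{proof}

\begin{proposition}\label{prop:stat}
$U$ is independent of $t$.
\end{proposition}
\begin{proof}
Fix $d\in\Rm$ and set
\[
 z(r,t)=U(r,t+d)-U(r,t),\qquad \gamma(r,t)=g(r,t+d)-g(r,t).
\]
For $R>0$ put
\[
 m(R)=\sup_{\Gamma_R}|z|,\qquad \kappa(R)=p\,\sup_{(r,t)\in\Gamma_R}\max\big\{[U](r,t),\,[U](r,t+d)\big\}^{p-1}.
\]
Both functions are non-increasing. By \eqref{lip}, $m(R)\le CR^{\alpha-1}$. The function $\kappa$ is bounded, and $\kappa(R)\to0$ as $R\to\infty$ by Lemma \ref{lem:small}. The mean value theorem and \eqref{size} give
\begin{equation}\label{gamma}
 |\gamma|\le\kappa(R)\,m(R)\,r^{-2}\quad\hbox{on }\Gamma_R .
\end{equation}

Take the difference of the identities \eqref{char}, with the plus sign, at times $t+d$ and $t$. Let $h\to\infty$. Since $z(r+h,t+h)\to0$ by \eqref{lip}, we obtain
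\[
 |z(r,t)|\le\int_0^\infty\!\!\int_0^\infty|\gamma(r+a+b,t+a-b)|\,db\,da=\frac12\iint_{\rho>r+|\tau-t|}|\gamma|\,d\rho\,d\tau .
\]
If $(r,t)\in\Gamma_R$, the last domain is contained in $\Gamma_R$. Write $\rho=s+|\tau|$, and use \eqref{gamma} on $\Gamma_s$ together with $\int_\Rm(s+|\tau|)^{-2}d\tau=2/s$. This gives
\[
 m(R)\le\Phi(R):=\int_R^\infty\kappa(s)\,m(s)\,\frac{ds}s,\qquad R>0 .
\]
The function $\Phi$ is locally Lipschitz, $0\le\Phi(R)\le CR^{\alpha-1}$, and $\Phi'\ge-\kappa\Phi/R$ almost everywhere. Therefore
\[
 \Phi(R)\exp\Big(\int_1^R\kappa(s)\,\frac{ds}s\Big)
\]
is non-negative and non-decreasing on $(0,\infty)$. As $R\to\infty$ it is at most $R^{\alpha-1+o(1)}$, which tends to $0$. Hence $\Phi\equiv0$ and $m\equiv0$. In particular $z(r,0)=0$, that is, $U(r,d)=U(r,0)$, for all $r>0$. Since $d$ was arbitrary, the proof is complete.
\end{proof}

\section{Ground State}\label{sec:ground}

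\begin{proposition}\label{prop:ground}
Let $U=U(r)$ be a non-radiative wave with coefficient $\psi$, and let $W=U/r$.
\begin{itemize}
\item[(a)] If $\psi$ is constant, then $U\equiv0$.
\item[(b)] In general $W\in C^2(\Rm^3)\cap\dot H^{s_p}(\Rm^3)$ and $-\Delta W=\psi F(W)$.
\end{itemize}
\end{proposition}
\begin{proof}
At $t=0$, \eqref{nonrad} gives $U=\ell(\cdot,0)$. So $W\in\dot H^{s_p}$, and $[U](r)\to0$ as $r\to0$ and as $r\to\infty$, by Lemma \ref{lem:free}(b). As $g$ is independent of $t$, the identity $U=\D_{-\infty}g$ becomes
\begin{equation}\label{newton}
 U(r)=\int_0^\infty\min(r,\rho)\,g(\rho)\,d\rho .
\end{equation}
Hence $U\in C^2(0,\infty)$, $U'(r)=\int_r^\infty g\,d\rho$ and $U''=-g$.

(a) Let $\psi\equiv c$. We use the Emden--Fowler variable $y(s)=e^{-\alpha s}U(e^s)$, which solves
\[
 y''-(1-2\alpha)y'-\alpha(1-\alpha)y+cF(y)=0 .
\]
We know that $y\to0$ as $s\to\pm\infty$. The same is true of $y'$, by dominated convergence in
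\[
 y'(s)+\alpha y(s)=e^{(1-\alpha)s}U'(e^s)=c\int_1^\infty F\big(y(s+\log\rho)\big)\,\rho^{\alpha-2}\,d\rho .
\]
Thus $E=\frac12(y')^2-\frac12\alpha(1-\alpha)y^2+\frac c{p+1}|y|^{p+1}$ tends to $0$ at both ends, while $E'=(1-2\alpha)(y')^2$. Since $\alpha<1/2$, we get $y'\equiv0$, and so $y\equiv0$.

(b) We first show that $W$ is bounded near the origin. Write $g=VU$ with $V=\psi\,r^{1-p}|U|^{p-1}$. By \eqref{size}, the inequality $p-1>2$ and \eqref{hardy},
\[
 \int_0^\infty r|V|\,dr\le C\int_0^\infty[U]^2\,\frac{dr}r=C'\int_{\Rm^3}|x|^{-2s_p}|W|^2\,dx<\infty .
\]
Choose $r_0>0$ with $\int_0^{r_0}r|V|\,dr\le\frac12$, and let $B=\int_{r_0}^\infty|g|\,dr<\infty$. For $\eps>0$ the number $N=\sup_{0<r\le r_0}|U(r)|/(r+\eps)$ is finite. Since $\min(r,\rho)(\rho+\eps)\le\rho(r+\eps)$, formula \eqref{newton} gives
\[
 |U(r)|\le\tfrac12N(r+\eps)+Br .
\]
Hence $N\le2B$. Letting $\eps\to0$ we find $|W|\le2B$ on $(0,r_0]$.

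With $G=\psi F(W)=g/r$, formula \eqref{newton} reads
\[
 W(r)=\frac1r\int_0^r\rho^2G\,d\rho+\int_r^\infty\rho\,G\,d\rho .
\]
Since $G$ is bounded near $0$, $W$ extends continuously to $r=0$, and hence so does $G$. Now $W'(r)=-r^{-2}\int_0^r\rho^2G\,d\rho$ and $W''=-G-2W'/r$. So $W'/r$ and $W''$ both tend to $-G(0)/3$ as $r\to0$. The gradient and the Hessian of $W$ therefore extend continuously to the origin. Thus $W\in C^2(\Rm^3)$ and $-\Delta W=G$.
\end{proof}

\section{Completion of the Proof}\label{sec:final}

We return to the notation of Subsection \ref{sec:setup} and put
\[
 \delta(t)=\sup_{r>0}\,[w-\ell_+](r,t),\qquad0\le t<T_+ .
\]

\begin{lemma}\label{lem:criterion}
If $\delta(t)\to0$ as $t\to T_+$, then $T_+=+\infty$ and $u$ scatters in the positive time direction.
\end{lemma}
\begin{proof}
Let $v_+=\ell_+/r$ and $\tilde u=u-v_+$. Then $\|(\tilde u,\partial_t\tilde u)(t)\|_H\le2M$ and $|\tilde u|\le\delta(t)|x|^{\alpha-1}$. The exponent $k_0=3/(1-\alpha)$ satisfies $(1-\alpha)(k_0-2)=2s_p$. So by \eqref{hardy},
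\[
 \int_{\Rm^3}|\tilde u(t)|^{k_0}dx\le\delta(t)^{k_0-2}\int_{\Rm^3}|x|^{-2s_p}|\tilde u(t)|^2dx\le CM^2\delta(t)^{k_0-2}\longrightarrow0\quad\hbox{as }t\to T_+ .
\]
Let $(q_Y,k_Y)$ be the exponents of $Y$. For small $\theta>0$, the pair $(q,k)$ defined by
\[
 \frac1{q_Y}=\frac{1-\theta}q,\qquad\frac1{k_Y}=\frac\theta{k_0}+\frac{1-\theta}k
\]
is admissible. Let $I=[t_0,t]\subset[0,T_+)$. H\"older's inequality and \eqref{strichartz}, applied to $\partial_t^2\tilde u-\Delta\tilde u=\phi F(u)$, give
\begin{align*}
 \|u\|_{Y(I)}&\le\|v_+\|_{Y(I)}+\|\tilde u\|_{L^\infty L^{k_0}(I\times\Rm^3)}^\theta\,\|\tilde u\|_{L^qL^k(I\times\Rm^3)}^{1-\theta}\\
 &\le\|v_+\|_{Y(I)}+C\|\tilde u\|_{L^\infty L^{k_0}(I\times\Rm^3)}^\theta\big(M+\|u\|_{Y(I)}^p\big)^{1-\theta}.
\end{align*}
Since $v_+\in Y(\Rm)$, we can fix $t_0$ so close to $T_+$ that the right side is at most $\frac13(1+\|u\|_{Y(I)}^p)$ for every $t\in[t_0,T_+)$. The continuous function $t\mapsto\|u\|_{Y([t_0,t])}$ starts at $0$ and cannot take the value $1$. It is therefore bounded, and Lemma \ref{lem:Y} applies.
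\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:criterion} we may assume that there are $\eps>0$, $t_n\uparrow T_+$ and $r_n\to\lambda\in[0,\infty]$ with
\[
 [w-\ell_+](r_n,t_n)\ge\eps .
\]
The function $w-\ell_+=\D_{+\infty}f$ is continuous on $\Pi$ and vanishes for $t\ge T_+$. Hence
\begin{equation}\label{alternative}
 T_+=+\infty\quad\hbox{or}\quad\lambda\in\{0,\infty\}.
\end{equation}
In both cases $|\log r_n|+|t_n|\to\infty$. By Proposition \ref{prop:limit}, a subsequence of $w_n$ converges pointwise to a non-radiative wave $U$ with coefficient $\phi(\lambda r)$. Since $[\ell_+](r_n,t_n)\to0$ by Lemma \ref{lem:free}(b), we have
\[
 |U(1,0)|=\lim_{n\to\infty}[w](r_n,t_n)\ge\eps .
\]
By Proposition \ref{prop:stat}, $U$ is independent of $t$. By Proposition \ref{prop:ground}(a), its coefficient is not constant. So $0<\lambda<\infty$, and \eqref{alternative} gives $T_+=+\infty$.

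By Proposition \ref{prop:ground}(b), $\widetilde W=U/r$ is a nonzero radial solution of $-\Delta\widetilde W=\phi(\lambda x)F(\widetilde W)$ in $C^2\cap\dot H^{s_p}$. Therefore
\[
 W(x)=\lambda^{\alpha-1}\widetilde W(x/\lambda)
\]
is a ground state. This already proves Theorem \ref{thm:shen}.

Finally, the radial functions $r_n^{1-\alpha}u(r_nx,t_n)=w_n(|x|,0)/|x|$ are bounded in $\dot H^{s_p}$ and converge to $\widetilde W$ at every $x\ne0$. Evaluation at such a point is a bounded functional on radial functions, so they also converge to $\widetilde W$ weakly. These dilations form a strongly continuous unitary group on $\dot H^{s_p}$, and $r_n\to\lambda\in(0,\infty)$. We conclude that $u(\cdot,t_n)\rightharpoonup W$.
\end{proof}

\end{document}
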